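\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\rot}{\mathsf{rot}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\Sync}{\mathbf{Sync}}
\def\dd{\mathinner{.\,.}}

\title{A Simpler Way to Count Distinct Squares in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the distinct squares of a packed string of length $n$ over an alphabet of size $\sigma$ can be counted deterministically in $\Oh(n/\log_\sigma n)$ time on a word RAM. The original proof [Charalampopoulos et al., MFCS 2025] computes a compact representation of all runs using internal pattern matching, develops the combinatorics of pyramids of runs, and replaces Lyndon roots with sparse-Lyndon roots. We need none of these ingredients.

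A square whose half has a small period is determined by its length and a short fragment around its centre, so we count such squares by tabulation. All the remaining long squares come from $\Oh(n/\log_\sigma n)$ runs. We list these runs explicitly by applying the Lyndon-root argument behind the runs theorem [Bannai et al., SICOMP 2017] to blocks of positions instead of single positions. The only results on packed strings that we invoke are longest common extension queries and sorted synchronizing sets [Kempa and Kociumaka, STOC 2019].
\end{abstract}

\section{Introduction}

We study the problem of counting the different squares that occur in a string. A \emph{square} is a string $U^2=UU$ with $U$ non-empty; we call $U$ its \emph{half}. A string of length $n$ may contain $\Theta(n^2)$ occurrences of squares, but Fraenkel and Simpson~\cite{FS} proved that at most $2n$ of them are distinct, and Brlek and Li~\cite{BL} lowered the bound to $n$. Gusfield and Stoye~\cite{GS} found the distinct squares in $\Oh(n)$ time for constant alphabets. The same time was achieved for integer alphabets by Crochemore et al.~\cite{Extracting} and by Bannai, Inenaga, and K\"oppl~\cite{BIK}.

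For small alphabets, linear time is more than it takes to read the input. On a word RAM with words of $\Omega(\log n)$ bits, a string over $[0\dd\sigma)$, with $\sigma\ge2$, can be stored using $\lceil\log_2\sigma\rceil$ bits per letter. Such a \emph{packed} string occupies $\Oh(n/\log_\sigma n)$ words. Charalampopoulos, Mohamed, Radoszewski, Rytter, Wale\'n, and Zuba~\cite{Source} introduced the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Packed Counting Of Distinct Squares}\\
\textbf{Input:} A packed string $T\in[0\dd\sigma)^n$.\\
\textbf{Output:} The number of different strings $U^2$ that occur in $T$.
\end{minipage}}
\medskip

They obtained the following theorem, for which we give a simpler proof.

\begin{theorem}[\cite{Source}]\label{thm:main}
There is a deterministic $\Oh(n/\log_\sigma n)$-time algorithm for \textsc{Packed Counting Of Distinct Squares}.
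\end{theorem}

We also recover their extensions to reporting squares and to counting higher powers. No lemma of~\cite{Source} is used. That paper additionally constructs a representation of \emph{all} runs of $T$; our proof bypasses this result and does not reprove it.

\paragraph{Other related work.}
Bannai and Ellert~\cite{BE} compute the succinct Lyndon array of a packed string in $\Oh(n/\log_\sigma n)$ time, combining lookup tables with periodicity. Our Lemma~\ref{lem:minsuf} is closely related to their result, but has a short direct proof. Kociumaka~\cite{MinRot} finds the least rotation of any fragment in constant time after linear-time preprocessing. The sparse-Lyndon roots of~\cite{Source} were recently applied to shortest unique substrings~\cite{SUS}.

\subsection*{Technical Overview}

Crochemore et al.~\cite{Extracting} count squares by grouping the runs (maximal periodic fragments) of $T$ by their Lyndon roots and measuring a union of intervals in each group. As in~\cite{Source}, we want to apply this method to only $\Oh(n/\tau)$ runs, where $\tau=\Theta(\log_\sigma n)$. The obstacle is that there can be $\Omega(n)$ runs with period greater than $\tau$.

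\begin{example}[see \cite{Source}]\label{ex:main}
In $T=(\mathtt{ab})^m(\mathtt{ba})^m$, each of the squares $(\mathtt{b}(\mathtt{ab})^i)^2$ with $0\le i<m$ is a separate run. However, all of them have the same centre. To count them, it suffices to know that their halves have odd length at most $2m$.
\end{example}

In~\cite{Source}, such runs are collected into pyramids, at every scale, and the longest run of each pyramid is treated separately. We instead classify squares by a single fixed threshold. Squares of length $\Oh(\tau)$ are counted by brute force. A longer square $U^2$ is \emph{light} if $U$ has a period at most $\tau$, and \emph{heavy} otherwise.

A light square is determined by its length and its $6\tau$ central letters. There are only $\Oh(\sqrt n)$ choices for these letters. For each choice we store one number, which says how far the two periodic halves can be extended in $T$, and the count follows by division. The central letters play the role of the pyramid types of~\cite{Source}, but the runs that generate the squares are never examined.

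For heavy squares, we split the positions into blocks of length $\tau$ and find the smallest suffix starting in each block. Bannai et al.~\cite{Runs} showed that, under one of two letter orders, consecutive occurrences of the Lyndon root of a run are linked by the ``next smaller suffix'' relation. We observe that a similar relation then links their blocks. This leaves $\Oh(n/\tau)$ pairs of blocks, and each pair yields at most four candidate periods. The block minima also give the ordinary Lyndon root of any run in constant time. Synchronizing sets are used directly only once, to group equal roots.

\section{Preliminaries}

Positions are numbered from $0$. A \emph{fragment} $T[a\dd b)$ is the occurrence of the string $T[a]\cdots T[b-1]$ at position $a$; containment of fragments refers to their positions. An integer $p\in[1\dd|X|]$ is a \emph{period} of $X$ if $X[i]=X[i+p]$ whenever both letters exist, and $\per(X)$ is the smallest period. By the \emph{periodicity lemma}~\cite{FW}, if $X$ has periods $p$ and $q$ with $p+q\le|X|$, then it has period $\gcd(p,q)$.

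We write $\rot_c(X)=X[c\dd|X|)\,X[0\dd c)$. A non-empty string is \emph{primitive} if it is not a power of a shorter string. We use the following textbook facts~\cite{Lothaire}. Every non-empty string is a power of a unique primitive string, its \emph{primitive root}. The $|X|$ rotations of $X$ are distinct if $X$ is primitive, and otherwise each of them appears at least twice. If $X$ has a period $p\le|X|/2$, then $p=\per(X)$ if and only if $X[0\dd p)$ is primitive. The least rotation of a primitive string is smaller than all of its own non-empty proper suffixes.

A \emph{run} with period $p$ is a fragment $T[a\dd b)$ with smallest period $p\le(b-a)/2$ that cannot be extended in either direction keeping the period $p$. Its \emph{Lyndon root} is the least rotation of $T[a\dd a+p)$. Its \emph{Lyndon position} is the unique position in $[a\dd a+p)$ where this rotation occurs.

\paragraph{The packed setting.}
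Let
\[\tau=\left\lfloor\frac{\log_2 n}{40\lceil\log_2\sigma\rceil}\right\rfloor.\]
If $\tau<2$, then $\log_\sigma n=\Oh(1)$, and the linear-time algorithm of~\cite{Extracting} for integer alphabets is fast enough.\footnote{If $\sigma>n$, we first rename the letters by radix sort in $\Oh(n\log_n\sigma)=\Oh(n/\log_\sigma n)$ time.} From now on $\tau\ge2$, so $\tau=\Theta(\log_\sigma n)$ and we aim at $\Oh(n/\tau)$ time. The non-empty sets $B_j=[j\tau\dd(j+1)\tau)\cap[0\dd n)$ are called \emph{blocks}.

A fragment of length at most $20\tau$ can be extracted in constant time and encoded as an integer below $2\sqrt n$. Hence any $\tau^{\Oh(1)}$-time computation on at most $20\tau$ letters and $\Oh(1)$ integers of value $\Oh(\tau)$ can be replaced by a \emph{table lookup}. Building the table takes $\sqrt n\,\tau^{\Oh(1)}=\Oh(n/\tau)$ time. By \emph{sorting} we mean radix sort in base $\lceil\sqrt n\rceil$, which orders $\Oh(n/\tau)$ constant-length tuples over $[0\dd n]$ in $\Oh(n/\tau)$ time.

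We rely on the following two facts, which are also used in~\cite{Source}.

\begin{fact}[{Kempa and Kociumaka~\cite[Theorems 4.3, 5.4, and 8.11]{KK}}]\label{fact:KK}
For a packed string $T$ and $\tau$ as above, the following can be computed deterministically in $\Oh(n/\tau)$ time.
\begin{enumerate}
\item[(a)] A data structure that returns the length of the longest common prefix of any two suffixes of $T$ in constant time (an \emph{LCE query}).
\item[(b)] A set $\Sync\subseteq[0\dd n-2\tau]$ of size $\Oh(n/\tau)$, together with the lexicographic order of the suffixes starting in $\Sync$, that satisfies:
\begin{itemize}
\item \emph{consistency:} if $T[i\dd i+2\tau)=T[j\dd j+2\tau)$, then $i\in\Sync\Leftrightarrow j\in\Sync$;
\item \emph{density:} if $i\in[0\dd n-3\tau+1]$ and $\Sync\cap[i\dd i+\tau)=\emptyset$, then $\per(T[i\dd i+3\tau-1))\le\tau/3$.
\end{itemize}
\end{enumerate}
\end{fact}

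\begin{fact}[{\cite{RMQ}}]\label{fact:RMQ}
An array of $m$ elements that can be compared in constant time can be preprocessed in $\Oh(m)$ time so that the position of the minimum of any range is found in constant time.
\end{fact}

We also apply Fact~\ref{fact:KK}(a) to the reverse of $T$, which is obtained by table lookups. Two LCE queries then give the maximal extension of any fragment with a given period.

\begin{definition}[Light and heavy strings]
A string $X$ is \emph{light} if $\per(X)\le\tau$, and \emph{heavy} otherwise. For a light fragment $Y$ of $T$ with $|Y|\ge2\tau$, we denote by $\ext(Y)$ the run obtained by extending $Y$ with period $\per(Y)$.
\end{definition}

Non-empty substrings of light strings are light. If $2\tau\le|Y|\le20\tau$, a table lookup and two LCE queries tell whether $Y$ is light and, if so, give $\ext(Y)$.

\begin{lemma}\label{lem:light}
If a light string $X$ contains a fragment $Y$ with $|Y|\ge2\tau$, then $\per(X)=\per(Y)$. In particular, $X$ is determined by $|X|$, $Y$, and the offset of $Y$ in $X$. If $X$ is a fragment of $T$, then $\ext(X)=\ext(Y)$.
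\end{lemma}
\begin{proof}
Let $q=\per(Y)$ and $p=\per(X)$, so that $q\le p\le\tau$. The periodicity lemma applied to $Y$ shows that $q$ divides $p$. As $X$ is a substring of a power of $Y[0\dd p)=Y[0\dd q)^{p/q}$, it has period $q$.
\end{proof}

\section{Computing and Grouping Lyndon Roots}\label{sec:roots}

Let $T[n]=\#$ be a new letter and let $S_i=T[i\dd n)\,\#$. We work with \emph{two lexicographic orders}. The standard one comes from $\#<0<\dots<\sigma-1$, and the other from the reverse order of these letters. In either order, one LCE query suffices to compare $S_i$ with $S_j$.

\begin{lemma}\label{lem:minsuf}
After $\Oh(n/\tau)$-time preprocessing, given one of the two orders and a non-empty interval $I\subseteq[0\dd n)$, we can find the position $i\in I$ with the smallest $S_i$ in constant time.
\end{lemma}
\begin{proof}
First let $|I|\le\tau$. Truncate each $S_i$, for $i\in I$, to at most $2\tau$ letters, and let $M\subseteq I$ consist of the positions with the smallest truncation $Y$. The answer lies in $M$. A table lookup on $|I|$ and the (at most) $3\tau$ letters starting at $\min I$ gives $\min M$ and $\max M$. We claim that the answer is one of these two, so that one comparison finishes the query.

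If $x<y$ belong to $M$, then $Y$ does not contain $\#$, has length $2\tau$, and has period $y-x<\tau$. By the periodicity lemma, $q=\per(Y)$ divides $y-x$. Any two occurrences of $Y$ at positions of $M$ overlap on more than $q$ letters, so they all lie in one run $T[a\dd b)$ with period $q$. Thus, at the first mismatch of $S_x$ and $S_y$, the former has the letter $T[b-(y-x)]=T[b-q]$ and the latter has $T[b]$. These letters do not depend on $x$ and $y$, so the suffixes are monotone along $M$. This proves the claim.

Now compute the smallest suffix starting in each block and apply Fact~\ref{fact:RMQ} to the resulting array. Any interval is the union of a range of whole blocks and at most two intervals of length at most $\tau$.
\end{proof}

\begin{corollary}\label{cor:root}
Given a fragment $T[a\dd b)$ and its period $p\le(b-a)/2$, we can check in constant time whether $p$ is the smallest period. If the fragment is a run with period $p$, we also obtain its Lyndon position.
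\end{corollary}
\begin{proof}
The length-$p$ prefixes of the suffixes starting in $[a\dd a+p)$ are the rotations of $T[a\dd a+p)$. Hence the smallest of these suffixes in the standard order, say $S_s$, begins with the least rotation. If $p>1$, we find the second smallest one by querying the two sides of $s$. The string $T[a\dd a+p)$ is primitive if and only if these two suffixes differ within their first $p$ letters.
\end{proof}

Lyndon roots are thus available as fragments of $T$, and grouping them only requires recognizing equal fragments. As in~\cite{Source}, we sort by ranks of synchronizing positions and compare neighbours.

\begin{lemma}\label{lem:group}
Any $\Oh(n/\tau)$ fragments of $T$ can be partitioned into groups of equal strings in $\Oh(n/\tau)$ time.
\end{lemma}
\begin{proof}
For a fragment $T[x\dd y)$, let $s$ be the first element of $\Sync\cap[x\dd y-2\tau]$, or $s=y$ if there is none. We find all these positions by sorting the fragments by $x$ and merging them with $\Sync$. Call $T[x\dd s)$ the \emph{head} and $T[s\dd y)$ the \emph{tail}. By consistency, equal fragments have equal heads.

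A head longer than $3\tau$ is light. Indeed, by density, all its fragments of length $3\tau-1$ are light. Consecutive ones share $3\tau-2\ge2\tau$ letters, so by Lemma~\ref{lem:light} they all extend to the same run. Hence every head is determined by its length and its first (at most) $3\tau$ letters.

Sort the fragments by quadruples consisting of $y-x$, $s-x$, these first letters, and the rank of $T[s\dd n)$ given by Fact~\ref{fact:KK}(b) (or $0$ if the tail is empty). Fragments that agree on the first three components have equal heads and tails of equal length, and they are listed in the lexicographic order of their tails. Therefore equal fragments are consecutive, and LCE queries between neighbours identify the groups.
\end{proof}

\section{Computing the Relevant Runs}\label{sec:runs}

In this section we compute the runs that will be needed for counting heavy squares.

\begin{definition}[Relevant runs]
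The \emph{arm} of a run $T[a\dd b)$ with period $p$ is the fragment $T[a\dd b-p)$. The run is \emph{relevant} if its arm is heavy and has length at least $9\tau$.
\end{definition}

The arm occurs again $p$ positions to the right. It also has period $p$, so $p>\tau$ for every relevant run. We first locate each such run and its period up to an error of $\tau$.

\begin{definition}[Linked blocks]
Fix one of the two orders, and let $\mu_j$ be the smallest suffix starting in $B_j$. A pair $j<j'$ is \emph{linked} in this order if every $\mu_k$ with $j<k<j'$ is greater than both $\mu_j$ and $\mu_{j'}$.
\end{definition}

In a linked pair, either $\mu_{j'}$ is the nearest smaller element to the right of $\mu_j$, or $\mu_j$ is the nearest smaller element to the left of $\mu_{j'}$. So there are $\Oh(n/\tau)$ linked pairs, and the usual stack scan for nearest smaller values lists them in $\Oh(n/\tau)$ time. The next lemma is a block version of the main argument of~\cite{Runs}.

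\begin{lemma}\label{lem:linked}
For every run $T[a\dd b)$ with period $p>\tau$, there is a position $s\in[a\dd a+p)$ such that the blocks containing $s$ and $s+p$ are linked in one of the two orders.
\end{lemma}
\begin{proof}
By maximality, $T[b]\ne T[b-p]$. Choose the order $\prec$ in which $T[b]\prec T[b-p]$. Let $\lambda=T[s\dd s+p)$, with $s\in[a\dd a+p)$, be the least rotation of $T[a\dd a+p)$ in this order. The choice of the order gives $S_{s+p}\prec S_s$. Moreover, $\lambda$ is smaller than each of its non-empty proper suffixes, and since these are shorter, each such comparison is decided by a mismatch. Hence
\[S_{s+p}\prec S_s\prec S_x\qquad\text{for all }s<x<s+p.\]
Let $s\in B_j$ and $s+p\in B_{j'}$; then $j<j'$ because $p>\tau$. Each block $B_k$ with $j<k<j'$ lies strictly between $s$ and $s+p$. Thus $\mu_k\succ S_s\succeq\mu_j$ and $\mu_k\succ S_{s+p}\succeq\mu_{j'}$.
\end{proof}

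To recover the exact period, we use a standard dichotomy (cf.~\cite{Amir,Source}). Either a sample fragment has few occurrences, or it is periodic and the places where its period breaks must be aligned.

\begin{lemma}\label{lem:align}
Given a fragment $Y=T[i\dd i+4\tau)$ and an integer $d\ge\tau$, we can compute in constant time a set of at most two integers that contains every $p$ with the following property: $|p-d|<\tau$, and some heavy fragment $T[x\dd y)$ containing $Y$ occurs again at position $x+p$.
\end{lemma}
\begin{proof}
For each such $p$, the fragment $Y'=T[i+p\dd i+p+4\tau)$ matches $Y$.

If $Y$ is heavy, its occurrences are more than $\tau$ positions apart. So at most two of them start at distance less than $\tau$ from $i+d$. We find these by a table lookup on $Y$ and the (at most) $6\tau$ letters starting at $i+d-\tau$, and return their distances from $i$.

Now let $Y$ be light. Whatever the value of $p$, the fragment $Y'$ contains $Z=T[i+d+\tau\dd i+d+3\tau)$. If $Z$ does not fit in $T$ or is heavy, we return the empty set. Otherwise, we compute $\ext(Y)=T[u\dd v)$ and $\ext(Z)=T[u'\dd v')$; the latter is $\ext(Y')$ by Lemma~\ref{lem:light}. The heavy fragment $T[x\dd y)$ is not contained in $\ext(Y)$, so $y>v$ or $x<u$. If $y>v$, then $T[i\dd v+1)$ occurs again at $i+p$. The period then breaks at the same distance from $Y$ and from $Y'$, that is, $v'=v+p$. Symmetrically, $x<u$ implies $u'=u+p$. We return $\{u'-u,\,v'-v\}$.
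\end{proof}

\begin{proposition}\label{prp:runs}
In $\Oh(n/\tau)$ time, we can compute a list of $\Oh(n/\tau)$ runs (possibly with repetitions), with their periods and Lyndon positions, that includes every relevant run.
\end{proposition}
\begin{proof}
For each pair $j<j'$ linked in either order, apply Lemma~\ref{lem:align} with $d=(j'-j)\tau$ and each $i\in\{(j-4)\tau,\,(j+1)\tau\}$ for which $T[i\dd i+4\tau)$ fits in $T$. For each returned value $p\in[1\dd n-i]$, extend $T[i\dd i+p)$ maximally with period $p$. Keep the result if its length is at least $2p$ and $p$ is its smallest period (Corollary~\ref{cor:root}). This takes constant time per pair and outputs only runs.

Let $T[a\dd b)$ be a relevant run with period $p$. Lemma~\ref{lem:linked} gives a position $s$ in its arm and a linked pair $j<j'$ with $s\in B_j$ and $s+p\in B_{j'}$. In particular, $|p-d|<\tau$. If $a\le(j-4)\tau$, the arm contains $T[(j-4)\tau\dd j\tau)$. Otherwise, having length at least $9\tau$, it contains $T[(j+1)\tau\dd(j+5)\tau)$. The arm is heavy and occurs again at $a+p$, so Lemma~\ref{lem:align} returns $p$ for the corresponding $i$. As $T[i\dd i+p)$ lies in the run, its extension is $T[a\dd b)$.
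\end{proof}

\section{Counting Squares}\label{sec:counting}

We call a square $U^2$ \emph{short} if $|U|<9\tau$. Any other square is a \emph{light square} or a \emph{heavy square}, according to whether its half $U$ is light or heavy. We count the three classes separately.

\subsection{Counting Short and Light Squares}

Short squares are handled by standard tabulation.

\begin{lemma}\label{lem:short}
The distinct short squares in $T$ can be counted in $\Oh(n/\tau)$ time.
\end{lemma}
\begin{proof}
Each of them lies in a fragment $T[j\tau\dd\min(n,(j+19)\tau))$. Mark the strings spelled by these fragments in a table. For each of the $\Oh(\sqrt n)$ marked strings, find its short squares naively and mark them in a second table. Return the number of marks in the second table.
\end{proof}

\begin{definition}[Cores]
A \emph{core} is a string $W$ of length $6\tau$ whose two halves are both light. For $h\ge3\tau$, let $W^{(h)}$ be the string obtained by extending the left half of $W$ to the left and the right half to the right, each with its own smallest period, until both have length $h$.
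\end{definition}

By Lemma~\ref{lem:light}, a light square of length $2h$ equals $W^{(h)}$ for exactly one core $W$, namely its $6\tau$ central letters.

\begin{lemma}\label{lem:lightsq}
The distinct light squares in $T$ can be counted in $\Oh(n/\tau)$ time.
\end{lemma}
\begin{proof}
The \emph{centre} of a fragment $T[c-h\dd c+h)$ is $c$. We consider only the blocks $B_j$ whose \emph{context} $C_j=T[(j-3)\tau\dd(j+4)\tau)$ fits in $T$; they contain the centres of all occurrences of light squares. Call a position $c$ in such a block \emph{good} if $W_c=T[c-3\tau\dd c+3\tau)$ is a core. In this case, let $\reach(c)$ be the largest $h$ for which $W_c^{(h)}$ occurs with centre $c$. For a core $W$, let $H(W)$ be the maximum of $\reach(c)$ over good positions with $W_c=W$, or $0$ if there are none. The distinct light squares in $T$ correspond bijectively to the pairs
\begin{equation}\label{eq:pairs}
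(W,h)\quad\text{such that}\quad 9\tau\le h\le H(W)\ \text{ and }\ W^{(h)}\text{ is a square.}
\end{equation}

\emph{Computing $H$.}
Let $c=j\tau+x$, with $0\le x<\tau$, be good. The left half of $W_c$ contains $Y_j=T[(j-2)\tau\dd j\tau)$ and the right half contains $Y'_j=T[(j+1)\tau\dd(j+3)\tau)$. We may therefore skip the blocks for which $Y_j$ or $Y'_j$ is heavy. For every other block, we compute in constant time the numbers $L_j$ and $R_j$ such that $\ext(Y_j)$ starts at $j\tau-L_j$ and $\ext(Y'_j)$ ends just before $j\tau+R_j$. Let $\Delta_j$ be the element of $[0\dd2\tau]$ closest to $R_j-L_j$. Then
\begin{equation}\label{eq:reach}
\reach(c)=\min(L_j+x,\,R_j-x)=\min(L_j,R_j)+\min(x,\,\Delta_j-x).
\end{equation}
The first equality follows from Lemma~\ref{lem:light}. The second is immediate if $\Delta_j=R_j-L_j$. Otherwise, both of its sides equal $R_j-x$ (when $R_j<L_j$) or $L_j+x$ (when $R_j-L_j>2\tau$).

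The context $C_j$ determines which offsets $x$ are good and what their cores are. Hence, by~\eqref{eq:reach}, among the blocks with the same pair $(C_j,\Delta_j)$ it suffices to keep one with the largest $\min(L_j,R_j)$. We select these blocks in one pass, using a table indexed by the pairs. Only $\Oh(\tau\sqrt n)$ blocks survive, so we obtain $H$ by evaluating~\eqref{eq:reach} at all of their good positions in $\Oh(\tau^2\sqrt n)$ time.

\emph{Counting the pairs~\eqref{eq:pairs}.}
Fix a core $W$, and let $q\le\tau$ be the smallest period of its left half. By Lemma~\ref{lem:light}, the halves of $W^{(h)}$ are equal if and only if their first $2\tau$ letters agree. These letters are fixed for the right half, and depend only on $h\bmod q$ for the left half. We test each of the $q$ residues naively. For each successful residue, we count its representatives in $[9\tau\dd H(W)]$ by division. This takes $\tau^{\Oh(1)}$ time for each of the $\Oh(\sqrt n)$ cores.
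\end{proof}

\subsection{Counting Heavy Squares}

We now apply the method of Crochemore et al.~\cite{Extracting} to the runs of Proposition~\ref{prp:runs}. Consider a run $T[a\dd b)$ with period $p$, Lyndon root $\lambda$, and Lyndon position $s$. It \emph{generates} the squares
\[T[i\dd i+2kp)=\rot_c(\lambda)^{2k},\qquad\text{where }c=(i-s)\bmod p,\]
for all $i\in[a\dd a+p)$ and $k\ge1$ with $i+2kp\le b$. We call $kp+c$ the \emph{index} of such a square. Primitive roots are unique and the rotations of $\lambda$ are distinct. So two squares, generated by any runs, are equal if and only if they have the same $\lambda$ and the same index.

\begin{lemma}\label{lem:intervals}
The indices of the heavy squares generated by a run form $\Oh(1)$ intervals. They can be computed in constant time from the run, its period, and its Lyndon position.
\end{lemma}
\begin{proof}
If $p\le\tau$, the run generates no heavy squares, so let $p>\tau$. Put $K=\lfloor(b-a)/(2p)\rfloor$. For each $k\in[1\dd K]$, the allowed starting positions $i$ form an interval, which is all of $[a\dd a+p)$ if $k<K$. For a fixed $k$, any interval of starting positions gives at most two intervals of indices.

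For $k\ge2$, the half of the square has smallest period $p$, so the square is heavy if and only if $kp\ge9\tau$. Let $k_0=\max(2,\lceil9\tau/p\rceil)$. The values $k\in[k_0\dd K)$ together give the single interval $[k_0p\dd Kp)$, possibly empty. If $K\ge k_0$, the value $k=K$ gives at most two more.

For $k=1$, we need $p\ge9\tau$, and we must exclude the positions $i$ for which $U=T[i\dd i+p)$ is light. Every such $U$ contains $T[a+p-2\tau\dd a+p)$ or $T[a+p\dd a+p+2\tau)$. By Lemma~\ref{lem:light}, $U$ is light if and only if it lies in $\ext(Y)$ for a light fragment $Y$ among these two. This excludes at most two intervals of starting positions.
\end{proof}

\begin{lemma}\label{lem:heavysq}
The distinct heavy squares in $T$ can be counted in $\Oh(n/\tau)$ time.
\end{lemma}
\begin{proof}
Take an occurrence of a heavy square $U^2$, and let $p$ be the length of the primitive root of $U$. The occurrence extends to a run with period $p$. Shifting the occurrence to the left by a multiple of $p$ shows that this run generates $U^2$. The arm of the run contains the first half $U$, so the run is relevant.

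Thus every heavy square is generated by a run from the list of Proposition~\ref{prp:runs}. We group these runs by Lyndon roots using Lemma~\ref{lem:group} and compute their intervals using Lemma~\ref{lem:intervals}. The answer is the sum, over all groups, of the size of the union of the intervals in the group. To obtain it, we sort all $\Oh(n/\tau)$ intervals at once by group and left endpoint, and scan the sorted list.
\end{proof}

Adding up the numbers from Lemmas~\ref{lem:short}, \ref{lem:lightsq}, and~\ref{lem:heavysq} completes the proof of the main theorem.

\begin{mainagain}
There is a deterministic $\Oh(n/\log_\sigma n)$-time algorithm for \textsc{Packed Counting Of Distinct Squares}.
\end{mainagain}

\subsection{Further Results}

Both extensions stated in~\cite{Source} follow with little extra work. For $\tau<2$, they are again covered by~\cite{Extracting}.

\begin{theorem}
If a packed string $T\in[0\dd\sigma)^n$ has at least $m$ distinct squares, then $m$ of them can be reported, as fragments of $T$, in $\Oh(n/\log_\sigma n+m)$ time.
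\end{theorem}
\begin{proof}
We keep witnesses. In Lemma~\ref{lem:short}, we store a position with every mark. In Lemma~\ref{lem:lightsq}, we store a centre that attains $H(W)$ and enumerate the successful residue classes. In Lemma~\ref{lem:heavysq}, we store with each interval its run. The final scan cuts each union into disjoint pieces of these intervals, and an index $kp+c$ yields the square of length $2kp$ at position $a+((s+c-a)\bmod p)$.
\end{proof}

\begin{theorem}
For any integer $t\ge3$, the distinct $t$-th powers in a packed string $T\in[0\dd\sigma)^n$ can be counted in $\Oh(n/\log_\sigma n)$ time.
\end{theorem}
\begin{proof}
Powers shorter than $18\tau$ are counted as in Lemma~\ref{lem:short}. Any other power, with a primitive root of length $p$, lies in a run with period $p$ and length at least $\max(3p,18\tau)$. If $p>\tau$, the arm has length at least $\max(2p,12\tau)$ and smallest period $p$, so the run is relevant. If $p\le\tau$, the run equals $\ext(T[j\tau\dd(j+2)\tau))$ for some $j$. We add all $\Oh(n/\tau)$ runs of this form to the list of Proposition~\ref{prp:runs}, with Lyndon positions from Corollary~\ref{cor:root}.

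Give the power $\rot_c(\lambda)^{tk}$ the index $kp+c$. A run $T[a\dd b)$ contains this power for all $c$ if $k<K=\lfloor(b-a)/(tp)\rfloor$, for at most two intervals of values $c$ if $k=K$, and never if $k>K$. So its indices with $tkp\ge18\tau$ form at most three intervals, and we finish as in Lemma~\ref{lem:heavysq}.
\end{proof}

\end{document}
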